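\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HOM}{\operatorname{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Orbifold Euler characteristics and least points of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{orbifold Euler characteristic, inertia space, topological groupoid,
o-minimal structure, definable quotient.}
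\subjclass[2020]{Primary 22A22, 57S15; Secondary 03C64, 14P10}

\begin{abstract}
Farsi and Seaton showed that the $\Gamma$-Euler characteristic of a suitably definable groupoid is the
Euler characteristic of its $\Gamma$-inertia space, and that for $\Gamma=\mathbb{Z}^\ell$ and an action
of a compact Lie group, it is the orbifold Euler characteristic of order $\ell$ of Gusein-Zade, Luengo,
and Melle-Hern\'andez. We give a short proof of this result under weaker hypotheses. For a group action,
we replace each orbit by its lexicographically least point, and the different Euler characteristics then
correspond to different orders of the coordinates. The orbit spaces are made definable directly, by
measuring the distance of an orbit from finitely many points. The proof uses no Morita equivalences,
orbit type decompositions, trivialization theorem, or general theory of definable quotients.
\end{abstract}

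\maketitle

\tableofcontents


\section{Introduction}
\label{sec:Intro}

If a finite group $G$ acts on a finite set $A$, then the orbits of pairs $(g,x)$ with $gx=x$ can be
counted by choosing either coordinate first:
\begin{equation}
\label{eq:Finite}
    \sum_{[g]\in\Ad_G\!\bs G} \#\big(C_G(g)\bs A^{\langle g\rangle}\big)
    = \#\big(G\bs\{(g,x) : gx=x\}\big)
    = \sum_{Gx\in G\bs A} \#\big(\Ad_{G_x}\!\bs G_x\big).
\end{equation}
When $A$ is a manifold and cardinality is replaced by the Euler characteristic, the left side becomes the
orbifold Euler characteristic of \cite{DHVW}; see \cite{HH}. Passing from elements of $G$ to commuting
tuples, or to homomorphisms from a group $\Gamma$, gives the invariants of \cite{BF,Tamanoi}.
For a compact Lie group $G$, Gusein-Zade, Luengo, and Melle-Hern\'andez \cite{GLM} turned the left side
into an integral with respect to the Euler characteristic and iterated it to obtain numbers
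$\chi^{(\ell)}(A,G)$.

Farsi and Seaton \cite{FS} extended the middle and right terms of Equation~\eqref{eq:Finite} to invariants
$\Lambda\chi_\Gamma(\cG)$ and $\chi_\Gamma(\cG)$ of a topological groupoid $\cG$, one pair for each finitely
presented group $\Gamma$. Their main result \cite[Theorems~4.13 and 5.4]{FS} is that
\begin{equation}
\label{eq:Main}
    \chi_\Gamma(\cG)=\Lambda\chi_\Gamma(\cG)
    \qquad\text{and}\qquad
    \chi^{(\ell)}(A,G)=\chi_{\Z^\ell}(G\ltimes A)=\Lambda\chi_{\Z^\ell}(G\ltimes A)
\end{equation}
for every $\Gamma$-inertia definable groupoid $\cG$, every compact linear algebraic group $G$, and every
semialgebraic $G$-set $A$. These invariants have since been generalized in \cite{FPS} and computed for
families of representations in \cite{FMS,PS}, but we know of no other proof of Equation~\eqref{eq:Main}.

The argument of \cite{FS} applies Fubini's theorem, deduced from Hardt's trivialization theorem, to
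continuous maps between orbit spaces. The orbit spaces are made definable by the theorem on definably
proper quotients \cite{Brumfiel}, \cite[Chapter~10]{vdD}, and the integrand of $\chi_\Gamma$ is made
constructible by the finiteness of orbit types \cite{CPS}. For group actions, the fibers are identified up
to homeomorphism by means of Morita equivalences, and Beke's theorem on the topological invariance of the
Euler characteristic of noncompact definable sets \cite{Beke} is then used to compare them.

Here we prove Equation~\eqref{eq:Main} without any of these five tools. The main observation is that a pair
$(y,x)$ is lexicographically least in its $G$-orbit exactly when $y$ is least in its $G$-orbit and $x$ is least
in its $G_y$-orbit. Hence $\chi^{(\ell)}(A,G)$ is the signed number of cells in one explicit subset of
$G^\ell\times A$, counted one factor at a time, and putting the factor $A$ first gives
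$\chi_{\Z^\ell}(G\ltimes A)$. Orbit spaces are needed only because they occur in the statement, and we show
directly that they are definable, using one inequality and a dimension count. For a general groupoid, we
keep the single application of Fubini's theorem made in \cite{FS} but dispense with the preparation for it, as
the fibers themselves show that the integrand is defined and constructible. The only results we quote are the
basic properties (O1)--(O4) of definable sets listed in Section~\ref{subsec:BackDefin}.

Several of the ideas come from elsewhere. The use of the o-minimal Euler characteristic as a cardinality in
counting arguments for groups is due to Strzebonski \cite{Strz}, and least representatives found along a chain of
stabilizers are familiar in computational group theory; see, e.g., \cite{Linton}. Our embedding of the orbit
space is modeled on the max filters of Cahill, Iverson, Mixon, and Packer \cite{CIMP} and uses the dimension
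count of Dym and Gortler \cite{DG}. The closest result is that of Mixon and Qaddura \cite{MQ}, who showed that
generic max filters separate the orbits of a compact group of linear isometries. That the points equidistant
from two disjoint compact sets form a set with empty interior is classical; see \cite[Proposition~2]{PoSa}.
What we add to these is the estimate~\eqref{eq:Estimate}, which yields a topological embedding for nonlinear
actions on sets that need not be locally compact.

This paper is organized as follows. Section~\ref{sec:Background} contains the definitions and the quoted facts.
In Section~\ref{sec:Orbits}, we embed orbit spaces (Proposition~\ref{prop:Quotient}) and count orbits by their
least points (Lemma~\ref{lem:Count}). The first part of Equation~\eqref{eq:Main} is Theorem~\ref{thrm:Inertia}
in Section~\ref{sec:Inertia}, and the second is Theorem~\ref{thrm:Higher} in Section~\ref{sec:Translation}, where
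we also recover the non-iterative formula \cite[Theorem~5.6]{FS}. The separate statement that cocompact proper
Lie groupoids are $\Gamma$-inertia definable \cite[Lemma~4.12]{FS} is neither used nor reproved here.


\section{Background and Definitions}
\label{sec:Background}

In this section, we state the facts about definable sets that will be used and define the three Euler
characteristics to be compared.


\subsection{Definable sets and Euler integration}
\label{subsec:BackDefin}

Throughout, \emph{definable} refers to a fixed o-minimal structure on $\R$ containing the semialgebraic sets, for
instance the semialgebraic sets themselves. A set described by a first-order formula in terms of definable sets
is definable. A map is definable if its graph is; it need not be continuous. We use the following from \cite{vdD}.

\begin{enumerate}
\item[(O1)] Every definable set has a finite partition into cells. The projection to $\R^m$ of a cell
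    $C\subseteq\R^{m+n}$ is a cell $B$, and the fiber of $C$ over each point of $B$ is a cell of dimension
    $\dim C-\dim B$ \cite[Chapter~3, Sections~2--3]{vdD}.
\item[(O2)] A definable subset of $\R^n$ has dimension $n$ if and only if it has nonempty interior. The dimension
    of a finite union is the largest of the dimensions, and definable maps do not raise dimension. If all fibers
    over $\R^m$ of a definable set $S\subseteq\R^{m+n}$ have dimension at most $d$, then $\dim S\leq m+d$
    \cite[Chapter~4, Section~1]{vdD}.
\item[(O3)] The \emph{Euler characteristic} $\chi(X)=\sum_C(-1)^{\dim C}$, summed over a finite partition of $X$
    into cells, is independent of the partition and is preserved by definable bijections
    \cite[Chapter~4, Section~2]{vdD}.
\item[(O4)] A compact definable set is definably homeomorphic to a finite polyhedron \cite[Chapter~8]{vdD}.
    Its Euler characteristic is therefore the classical one and depends only on its topology.
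\end{enumerate}

A function $h\colon Y\to\Z$ on a definable set is \emph{constructible} if it takes finitely many values and its
level sets are definable. Its integral is $\int_Y h\,d\chi=\sum_k k\,\chi(h^{-1}(k))$. By (O3), the integral is
linear in $h$, and both constructibility and the integral are preserved by definable bijections. We need the
following well-known case of Fubini's theorem \cite{Viro}.

\begin{lemma}[Fubini's theorem]
\label{lem:Fubini}
If $f\colon X\to Y$ is a definable map, then $y\mapsto\chi(f^{-1}(y))$ is constructible, and its integral over $Y$
is $\chi(X)$.
\end{lemma}
\begin{proof}
By (O3), we may replace $X$ by $\{(f(x),x):x\in X\}$ and $f$ by the projection. Partition $X$ into cells $C$.
By (O1),
\[
    \chi\big(f^{-1}(y)\big)=\sum_C(-1)^{\dim C-\dim f(C)}\,\mathbf{1}_{f(C)}(y),
\]
and the term corresponding to $C$ has integral $(-1)^{\dim C}$.
\end{proof}


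\subsection{Euler characteristics of groupoids and group actions}
\label{subsec:BackEuler}

Let $\Gamma$ be a finitely presented discrete group, and let $\cG$ be a topological groupoid whose spaces $\cG_0$ of
objects and $\cG_1$ of arrows are Hausdorff. We write $|\cG|$ for the orbit space, $\cG x$ for the orbit of
$x\in\cG_0$, and $\cG_x^x$ for the isotropy group of $x$. The groupoid acts by conjugation on
\[
    \HOM(\Gamma,\cG)=\bigcup_{x\in\cG_0}\HOM(\Gamma,\cG_x^x)\subseteq\cG_1^{\Gamma},
\]
which carries the topology of pointwise convergence. The quotient is the \emph{$\Gamma$-inertia space}
$|\Lambda_\Gamma\cG|$. Let $\alpha\colon|\Lambda_\Gamma\cG|\to|\cG|$ send the class of $\phi\colon\Gamma\to\cG_x^x$
to $\cG x$.

\begin{definition}[{\cite[Definitions~3.8 and 4.9]{FS}}]
\label{def:GammaEC}
Suppose that the isotropy groups of $\cG$ are compact and that $|\cG|$ and $|\Lambda_\Gamma\cG|$ have been identified
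homeomorphically with definable sets. The \emph{$\Gamma$-Euler characteristic} and the \emph{$\Gamma$-inertia Euler
characteristic} of $\cG$ are
\[
    \chi_\Gamma(\cG)=\int_{|\cG|}\chi\big(\cG_x^x\bs\HOM(\Gamma,\cG_x^x)\big)\,d\chi(\cG x)
    \qquad\text{and}\qquad
    \Lambda\chi_\Gamma(\cG)=\chi\big(|\Lambda_\Gamma\cG|\big).
\]
The first is \emph{defined} if each of the compact spaces $\cG_x^x\bs\HOM(\Gamma,\cG_x^x)$ is homeomorphic to a
definable set and the integrand is constructible.
\end{definition}

By (O4), the integrand does not depend on the choice of these homeomorphisms. This is our only use of (O4).

A \emph{compact definable group} is a compact definable set $G$ with continuous definable group operations. Every
compact linear algebraic group is an example. A \emph{definable $G$-set} is a definable set with a continuous definable
action of $G$. We write $G_x$ for the stabilizer of a point $x$, $C_G(g)$ for the centralizer of $g\in G$, and
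$A^{\langle g\rangle}$ for the fixed set of $g$ in $A$, and we use $C_G(\phi)$ and $A^{\langle\phi\rangle}$ in the same
way for the image of $\phi\in\HOM(\Gamma,G)$. Stabilizers and centralizers are again compact definable groups. The orbit
space of a definable $G$-set, and in particular the space $\Ad_G\!\bs G$ of conjugacy classes, is regarded as a definable
set by Proposition~\ref{prop:Quotient} below.

\begin{definition}[{\cite{GLM}}]
\label{def:GLM}
Let $G$ be a compact definable group and $A$ a definable $G$-set. The \emph{orbifold Euler characteristics of order
$\ell$} are given by $\chi^{(0)}(A,G)=\chi(G\bs A)$ and
\[
    \chi^{(\ell)}(A,G)=\int_{\Ad_G\!\bs G}\chi^{(\ell-1)}\big(A^{\langle g\rangle},C_G(g)\big)\,d\chi([g]),
    \qquad \ell\geq1.
\]
\end{definition}

That these integrands are constructible is part of Theorem~\ref{thrm:Higher}.

\begin{remark}
\label{rem:Hypotheses}
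A groupoid that is \emph{$\Gamma$-inertia definable} in the sense of \cite[Definitions~3.1 and 4.9]{FS} satisfies the
assumptions of Definition~\ref{def:GammaEC}, and its map $\alpha$ is definable. It is required there in addition that the
isotropy groups be Lie groups whose isomorphism types partition $|\cG|$ into finitely many definable sets. This last
condition plays no part in the formulas, and we will not need it. We always compute with the definable structures
specified above. The theorem of Beke \cite{Beke} shows that other admissible structures give the same numbers, but it
does not enter our proofs.
\end{remark}


\section{Orbits of compact definable groups}
\label{sec:Orbits}

In this section, $G$ is a compact definable group. We realize the orbit space of a definable $G$-set as a definable set
and then compute its Euler characteristic from the least points of the orbits.


\subsection{The orbit space as a definable set}
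\label{subsec:Quotient}

The existence of definable quotients by compact groups is known \cite{Brumfiel},
\cite[Chapter~10, Corollary~(2.18)]{vdD} and is presupposed by Definition~\ref{def:GLM}. A reader who grants it may skip
the following direct proof.

\begin{proposition}[Orbit spaces are definable]
\label{prop:Quotient}
If $X\subseteq\R^n$ is a definable $G$-set, then there is a continuous definable map $q\colon X\to\R^{2n+1}$ that induces
a homeomorphism of $G\bs X$ onto $q(X)$.
\end{proposition}
\begin{proof}
For $x\in X$ and $p\in\R^n$, let $D_x(p)=\min_{g\in G}\|p-gx\|^2$. This is definable and, as $G$ is compact, continuous
in $(x,p)$. It depends on $x$ only through $Gx$. We will take
\[
    q(x)=\big(D_x(p_1),\ldots,D_x(p_N)\big),\qquad N=2n+1,
\]
for suitable points $p_i\in\R^n$.

Suppose $Gx\neq Gy$. Let $\delta=\operatorname{dist}(Gx,Gy)>0$ and $f=D_y-D_x$, and let $E_{x,y}$ be the zero set of $f$.
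Given $p\in\R^n$, let $a$ be a point of $Gx$ nearest to $p$, and put $p(t)=(1-t)p+ta$. We claim that
\begin{equation}
\label{eq:Segment}
    f\big(p(t)\big)\geq(1-t)f(p)+t\delta^2,\qquad 0\leq t\leq1.
\end{equation}
Indeed, let $b$ be a point of $Gy$ nearest to $p(t)$. The function $h(u)=\|u-b\|^2-\|u-a\|^2$ is affine and satisfies
$f(p(t))\geq h(p(t))$, $h(p)\geq f(p)$, and $h(a)\geq\delta^2$, which proves the claim.

If $p\in E_{x,y}$, then $p(t)\notin E_{x,y}$ for $0<t\leq 1$ by \eqref{eq:Segment}. Thus $E_{x,y}$ has empty interior,
and so has dimension at most $n-1$. By (O2), the definable set
\[
    \big\{(x,y,u_1,\ldots,u_N) : Gx\neq Gy \text{ and } u_1,\ldots,u_N\in E_{x,y}\big\}
\]
has dimension at most $2n+N(n-1)<Nn$. The complement of its projection to $(\R^n)^N$ therefore has nonempty interior and
contains a product $B_1\times\cdots\times B_N$ of closed balls of some radius $\eta>0$. Let $p_i$ be the center of $B_i$.
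By construction, each $E_{x,y}$ misses at least one of the balls.

We now show that whenever $Gx\neq Gy$,
\begin{equation}
\label{eq:Estimate}
    \eta\,\operatorname{dist}(Gx,Gy)^2\leq\max\big(\|q(x)\|,\|q(y)\|\big)^{1/2}\,\|q(x)-q(y)\|.
\end{equation}
Choose $i$ such that $f$ has no zero on $B_i$. Exchanging $x$ and $y$ if necessary, we may assume $f<0$ on $B_i$. Take
$p=p_i$ above and let $r=\|a-p_i\|=D_x(p_i)^{1/2}$. As $f(a)>0$, we have $a\notin B_i$, so $t=\eta/r<1$. For this $t$, the
point $p(t)$ lies in $B_i$, and \eqref{eq:Segment} gives $t\delta^2\leq|f(p_i)|$. That is,
$\eta\delta^2\leq D_x(p_i)^{1/2}\,|D_y(p_i)-D_x(p_i)|$, which implies \eqref{eq:Estimate}.

By \eqref{eq:Estimate}, the continuous surjection $G\bs X\to q(X)$ is injective, and $q(x_k)\to q(x)$ implies
$\operatorname{dist}(Gx_k,Gx)\to0$. An invariant open neighborhood of the compact set $Gx$ contains all points of $X$
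within some positive distance of $Gx$, so it contains $Gx_k$ for large $k$. Hence the inverse map is continuous.
\end{proof}

We identify $G\bs X$ with $q(X)$. If $q'$ is any other definable map inducing an embedding of $G\bs X$, then the
homeomorphism $q(x)\mapsto q'(x)$ is definable, its graph being the image of $(q,q')$. The definable structure is thus
independent of $q$ and agrees with that of the definably proper quotient used in \cite{FS}.


\subsection{Least points of orbits}
\label{subsec:Least}

Order each $\R^n$ lexicographically. A nonempty compact subset has a least point, found by minimizing the coordinates one
after another. For a definable $G$-set $X$, the definable set
\[
    M_G(X)=\{x\in X : x\leq gx \text{ for all } g\in G\}
\]
therefore meets each orbit exactly once, and the quotient map restricts to a definable bijection $M_G(X)\to G\bs X$.
By (O3), Euler characteristics and integrals may be computed on $M_G(X)$ in place of $G\bs X$.

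\begin{lemma}[Counting orbits one factor at a time]
\label{lem:Count}
Let $Y$ and $X$ be definable $G$-sets, let $Z\subseteq Y\times X$ be a definable subset invariant under the diagonal
action, and let $Z_y=\{x:(y,x)\in Z\}$. Then $Gy\mapsto\chi(G_y\bs Z_y)$ is a constructible function on $G\bs Y$, and
\[
    \chi(G\bs Z)=\int_{G\bs Y}\chi(G_y\bs Z_y)\,d\chi(Gy).
\]
\end{lemma}
\begin{proof}
The integrand depends only on $Gy$, as each $g\in G$ gives a definable bijection $Z_y\to Z_{gy}$ taking $G_y$-orbits to
$G_{gy}$-orbits. Now, $(y,x)\leq(gy,gx)$ means that either $y<gy$, or $g\in G_y$ and $x\leq gx$. Hence
\begin{equation}
\label{eq:Least}
    M_G(Z)=\big\{(y,x) : y\in M_G(Y),\ x\in M_{G_y}(Z_y)\big\}.
\end{equation}
Apply Lemma~\ref{lem:Fubini} to the projection $M_G(Z)\to M_G(Y)$.
\end{proof}


\section{The $\Gamma$-Euler characteristic and the $\Gamma$-inertia space}
\label{sec:Inertia}

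In this section, which is independent of Section~\ref{sec:Orbits}, we prove the first part of Equation~\eqref{eq:Main}.
As in \cite{FS}, we integrate along $\alpha$. By Remark~\ref{rem:Hypotheses}, the following contains
\cite[Theorem~4.13]{FS}.

\begin{theorem}[Equality of $\chi_\Gamma$ and $\Lambda\chi_\Gamma$]
\label{thrm:Inertia}
Let $\cG$ be a topological groupoid with compact isotropy groups. Suppose $|\cG|$ and $|\Lambda_\Gamma\cG|$ are identified
homeomorphically with definable sets in such a way that $\alpha$ is definable. Then $\chi_\Gamma(\cG)$ is defined, and
$\chi_\Gamma(\cG)=\Lambda\chi_\Gamma(\cG)$.
\end{theorem}
\begin{proof}
Let $x\in\cG_0$. A homomorphism into the isotropy group of a point of $\cG x$ is conjugate to one into $\cG_x^x$, and an
arrow conjugating one homomorphism into $\cG_x^x$ to another belongs to $\cG_x^x$. The inclusion of $\HOM(\Gamma,\cG_x^x)$
into $\HOM(\Gamma,\cG)$ thus induces a continuous bijection
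\[
    \cG_x^x\bs\HOM(\Gamma,\cG_x^x)\longrightarrow\alpha^{-1}(\cG x).
\]
The domain is compact, as $\HOM(\Gamma,\cG_x^x)$ is closed in $(\cG_x^x)^\Gamma$, and the target is a definable set and
hence Hausdorff. So this map is a homeomorphism, and the integrand of $\chi_\Gamma(\cG)$ is $\chi(\alpha^{-1}(\cG x))$.
By Lemma~\ref{lem:Fubini}, this function is constructible with integral $\chi(|\Lambda_\Gamma\cG|)$.
\end{proof}


\section{Translation groupoids and higher-order orbifold Euler characteristics}
\label{sec:Translation}

In this section, $G$ is a compact definable group and $A$ is a definable $G$-set. We deduce the remaining identities from
Lemma~\ref{lem:Count} by choosing which factor to write first.


\subsection{Comparison of the Euler characteristics}
\label{subsec:Comparison}

Evaluation on the $r$ generators of a finite presentation of $\Gamma$ identifies $\HOM(\Gamma,G)$ with the subspace of
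$G^r$ on which the relations hold. This is a definable $G$-set under conjugation. The translation groupoid $G\ltimes A$
has an arrow $(g,x)$ from $x$ to $gx$ for each $g\in G$ and $x\in A$, so its orbit space is $G\bs A$ and its isotropy
groups are the $G_x$. Consequently, $\HOM(\Gamma,G\ltimes A)$ is the definable $G$-set
\[
    Z_\Gamma(A,G)=\big\{(\phi,x)\in\HOM(\Gamma,G)\times A : \phi(\gamma)x=x \text{ for each generator } \gamma\big\},
\]
and $|\Lambda_\Gamma(G\ltimes A)|=G\bs Z_\Gamma(A,G)$. The graph of $\alpha$ is the image of $Z_\Gamma(A,G)$ under the
definable map $(\phi,x)\mapsto(G(\phi,x),Gx)$, so $G\ltimes A$ satisfies the hypotheses of Theorem~\ref{thrm:Inertia}.
We will not need that theorem here, however.

\begin{theorem}[Two integrals for $\Lambda\chi_\Gamma$]
\label{thrm:Translation}
Let $G$ be a compact definable group, $A$ a definable $G$-set, and $\Gamma$ a finitely presented group. Then
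$\chi_\Gamma(G\ltimes A)$ is defined, and
\[
    \chi_\Gamma(G\ltimes A)=\Lambda\chi_\Gamma(G\ltimes A)
    =\int_{G\bs\HOM(\Gamma,G)}\chi\big(C_G(\phi)\bs A^{\langle\phi\rangle}\big)\,d\chi([\phi]).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:Count} to $Z_\Gamma(A,G)$ twice. With the factor $A$ written first, a point $x$ has stabilizer $G_x$
and fiber $\HOM(\Gamma,G_x)$, which gives the first equality. With the factor $\HOM(\Gamma,G)$ written first, a point
$\phi$ has stabilizer $C_G(\phi)$ and fiber $A^{\langle\phi\rangle}$, which gives the second.
\end{proof}

The following completes the proof of Equation~\eqref{eq:Main}. When $G$ is linear algebraic and $A$ is semialgebraic, it
is \cite[Theorem~5.4]{FS}.

\begin{theorem}[Equality of $\chi^{(\ell)}$ and $\chi_{\Z^\ell}$]
\label{thrm:Higher}
Let $G$ be a compact definable group and $A$ a definable $G$-set. For every $\ell\geq0$, the number $\chi^{(\ell)}(A,G)$
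is defined, and
\[
    \chi^{(\ell)}(A,G)=\chi_{\Z^\ell}(G\ltimes A)=\Lambda\chi_{\Z^\ell}(G\ltimes A).
\]
\end{theorem}
\begin{proof}
The set $Z_{\Z^\ell}(A,G)$ consists of the tuples $(g_1,\ldots,g_\ell,x)$ in which the $g_i$ commute and fix $x$. For
$\ell=0$ it is $A$, so $\Lambda\chi_{\Z^0}(G\ltimes A)=\chi(G\bs A)$. For $\ell\geq1$, regard it as a subset of
$G\times(G^{\ell-1}\times A)$. A point $g$ of the first factor has stabilizer $C_G(g)$ and fiber
$Z_{\Z^{\ell-1}}(A^{\langle g\rangle},C_G(g))$, so Lemma~\ref{lem:Count} gives
\[
    \Lambda\chi_{\Z^\ell}(G\ltimes A)
    =\int_{\Ad_G\!\bs G}\Lambda\chi_{\Z^{\ell-1}}\big(C_G(g)\ltimes A^{\langle g\rangle}\big)\,d\chi([g]),
\]
with constructible integrand. These are the initial value and the recursion of Definition~\ref{def:GLM}, and they hold for
all pairs $(A,G)$. Hence $\chi^{(\ell)}(A,G)=\Lambda\chi_{\Z^\ell}(G\ltimes A)$, which equals $\chi_{\Z^\ell}(G\ltimes A)$
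by Theorem~\ref{thrm:Translation}.
\end{proof}


\subsection{An example}
\label{subsec:Example}

We conclude by writing out Equation~\eqref{eq:Least} in a case where the two orders of the factors select different
representatives.

\begin{example}
\label{ex:O2}
Let $G=\operatorname{O}(2,\R)$, with matrix entries read row by row, act on the closed unit disk $A\subset\R^2$, and let
$\Gamma=\Z$. The least points of the conjugacy classes are the rotations $R_\theta$ with $0\leq\theta\leq\pi$ and the
reflection $\diag(-1,1)$.

With $G$ written first, the least pairs are $(R_0,(t,0))$ and $(\diag(-1,1),(0,t))$ for $-1\leq t\leq0$, together with
$(R_\theta,0)$ for $0<\theta\leq\pi$. These form two closed intervals and a half-open interval, so
$\chi^{(1)}(A,G)=1+1+0=2$.

With $A$ written first, the fiber over the origin is a closed interval and a point. Over $(t,0)$ with $-1\leq t<0$, it
consists of the two elements $R_0$ and $\diag(1,-1)$. Thus $\chi_\Z(G\ltimes A)=2+2\chi([-1,0))=2$.
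\end{example}


\begin{thebibliography}{99}

\bibitem{Beke}
T.~Beke, \emph{Topological invariance of the combinatorial Euler characteristic of tame spaces},
Homology Homotopy Appl. \textbf{13} (2011), no.~2, 165--174.

\bibitem{Brumfiel}
G.~W. Brumfiel, \emph{Quotient spaces for semialgebraic equivalence relations},
Math. Z. \textbf{195} (1987), no.~1, 69--78.

\bibitem{BF}
J.~Bryan and J.~Fulman, \emph{Orbifold Euler characteristics and the number of commuting $m$-tuples in the
symmetric groups}, Ann. Comb. \textbf{2} (1998), no.~1, 1--6.

\bibitem{CIMP}
J.~Cahill, J.~W. Iverson, D.~G. Mixon, and D.~Packer, \emph{Group-invariant max filtering} (2022),
\texttt{arXiv:2205.14039}.

\bibitem{CPS}
M.-J. Choi, D.~H. Park, and D.~Y. Suh, \emph{The existence of semialgebraic slices and its applications},
J. Korean Math. Soc. \textbf{41} (2004), no.~4, 629--646.

\bibitem{DHVW}
L.~Dixon, J.~Harvey, C.~Vafa, and E.~Witten, \emph{Strings on orbifolds. II},
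Nuclear Phys. B \textbf{274} (1986), no.~2, 285--314.

\bibitem{DG}
N.~Dym and S.~J. Gortler, \emph{Low dimensional invariant embeddings for universal geometric learning} (2022),
\texttt{arXiv:2205.02956}.

\bibitem{FMS}
C.~Farsi, H.~Meit, and C.~Seaton, \emph{Euler characteristics of linear symplectic quotients and
$\operatorname{O}(2)$-spaces}, J. Singul. \textbf{28} (2025), 1--22.

\bibitem{FPS}
C.~Farsi, E.~Proctor, and C.~Seaton, \emph{The universal Euler characteristic and Burnside group for definable
groupoids} (2023), \texttt{arXiv:2310.12073}.

\bibitem{FS}
C.~Farsi and C.~Seaton, \emph{Orbifold Euler characteristics of non-orbifold groupoids},
J. Lond. Math. Soc. (2) \textbf{106} (2022), \texttt{arXiv:2006.15281}.

\bibitem{GLM}
S.~M. Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez, \emph{Higher-order orbifold Euler characteristics for
compact Lie group actions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), no.~6, 1215--1222.

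\bibitem{HH}
F.~Hirzebruch and T.~H\"ofer, \emph{On the Euler number of an orbifold},
Math. Ann. \textbf{286} (1990), no.~1-3, 255--260.

\bibitem{Linton}
S.~Linton, \emph{Finding the smallest image of a set}, Proceedings of ISSAC 2004, ACM, New York, 2004,
pp.~229--234.

\bibitem{MQ}
D.~G. Mixon and Y.~Qaddura, \emph{Injectivity, stability, and positive definiteness of max filtering} (2022),
\texttt{arXiv:2212.11156}.

\bibitem{PS}
N.~Peters and C.~Seaton, \emph{Higher orbifold Euler characteristics of torus representations} (2026),
\texttt{arXiv:2611.22555}.

\bibitem{PoSa}
M.~Ponce and P.~Santib\'a\~nez, \emph{Old and new about equidistant sets and generalized conics} (2012),
\texttt{arXiv:1201.2582}.

\bibitem{Strz}
A.~W. Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups},
J. Pure Appl. Algebra \textbf{96} (1994), no.~2, 173--201.

\bibitem{Tamanoi}
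H.~Tamanoi, \emph{Generalized orbifold Euler characteristic of symmetric products and equivariant Morava
$K$-theory}, Algebr. Geom. Topol. \textbf{1} (2001), 115--141.

\bibitem{vdD}
L.~van~den Dries, \emph{Tame topology and o-minimal structures}, London Mathematical Society Lecture Note Series,
vol.~248, Cambridge University Press, Cambridge, 1998.

\bibitem{Viro}
O.~Y. Viro, \emph{Some integral calculus based on Euler characteristic}, Topology and geometry---Rohlin Seminar,
Lecture Notes in Math., vol.~1346, Springer, Berlin, 1988, pp.~127--138.

\end{thebibliography}

\end{document}
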